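\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[The Matsumoto--Yor theorem and its converse]{The discrete-time Matsumoto--Yor theorem\\ and its converse in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60B15, 60J05; Secondary 22E30, 60E05, 60K35}
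\keywords{Dufresne identity, Geometric crystals, Geometric RSK, Intertwining relation, Landau--Ginzburg potential, Matsumoto--Yor theorem, Whittaker functions}

\begin{abstract}
We consider a random walk with i.i.d. increments on the totally nonnegative part of a Borel subgroup of a split reductive group, observed through its corner minors. Under nondegeneracy and moment assumptions, we find all the increment laws for which this highest weight process satisfies the Rogers--Pitman criterion. They are the mixtures of the Gibbs measures attached to the Landau--Ginzburg mirrors of the partial flag varieties. We prove a Dufresne identity for these walks. We deduce that the criterion singles out inverse-gamma weights in the geometric RSK correspondence, and Brownian motion among L\'evy processes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and literature}
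Let $(Y_\tau)_{\tau\ge0}$ be a real Brownian motion with drift. Matsumoto and Yor \cite{MY1,MY2} proved that
\begin{equation}\label{MY}
Z_\tau=e^{Y_\tau}\int_0^\tau e^{-2Y_s}\,ds
\end{equation}
is a diffusion. They also proved that, given the past of $Z$, the variable $e^{Y_\tau}$ has a Generalized Inverse Gaussian (GIG) law which depends on $Z_\tau$ only. The second statement explains the first, through the criterion of Rogers and Pitman \cite{RP}. Pitman's $2M-X$ theorem \cite{Pitman} is a scaling limit of this result. For a positive drift, the integral over $\R_+$ is independent of $Z$, and it has an inverse-gamma law by Dufresne's identity \cite{Dufresne}.

These theorems belong to the group $SL_2$. Following Biane, Bougerol and O'Connell \cite{BBO}, they were extended to $GL_d$ by O'Connell \cite{OC} and to all semisimple groups by Chhaibi \cite{Ch,ChW,ChB}. The process \eqref{MY} becomes the highest weight of a hypoelliptic Brownian motion on a Borel subgroup. The GIG density becomes the exponential of the Landau--Ginzburg potential of the complete flag variety.

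In discrete time, the criterion is known to hold for some special increments. Corwin, O'Connell, Sepp\"al\"ainen and Zygouras \cite{COSZ} proved it for the geometric RSK correspondence with inverse-gamma weights, which is the basis of their solution of the log-gamma polymer. Chhaibi's geometric Littlewood--Richardson rule (th.~5.6.8 in \cite{Ch}) gives increments in the open Bruhat cell for every group. Versions on symmetric cones appear in \cite{ABO,CD}.

One would like to know which walks have this property. For Pitman's theorem and real diffusions, the analogous question was answered by Rogers \cite{Rogers}. H\'erent \cite{Herent} considered increments $\left(\begin{smallmatrix}\gamma&0\\ \delta&1/\gamma\end{smallmatrix}\right)$ in $SL_2$, where $\delta$ is constant and $\gamma$ has a $\mathcal C^1$ density, and proved that the criterion holds exactly when $\gamma$ has a law $GIG(\lambda,a,a)$. In that model, the highest weight path and the final position determine all the increments, so the criterion becomes a pointwise functional equation. This is no longer so when $\delta$ is random, nor for general increments in higher rank, where most coordinates of each step are hidden. We know of no earlier converse in higher rank, even for geometric RSK.

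\subsection{Contributions of this work}
Let $G$ be a split real reductive group, $B_{\ge0}$ the totally nonnegative part of its lower Borel subgroup, and $Z(b)$ the vector of corner minors of $b$. For $G=GL_d$, the set $B_{\ge0}$ consists of the invertible lower triangular matrices with nonnegative minors, and $Z^i(b)$ is the minor on the last $i$ rows and the first $i$ columns. Let $(g_n)_{n\ge0}$ be i.i.d. with an arbitrary law $\mu$ on $B_{\ge0}$, and set
$$b_n=g_0g_1\cdots g_{n-1},\qquad Z_n=Z(b_n).$$
We say that $\mu$ satisfies the Rogers--Pitman criterion if there are kernels $\Lambda^{(n)}$ such that
\begin{equation}\tag{RP}\label{RP}
\PP(b_n\in\cdot\mid Z_1,\dots,Z_n)=\Lambda^{(n)}(Z_n,\cdot)\quad\text{a.s., for all }n\ge1.
\end{equation}
This implies that the highest weight process $(Z_n)$ is a Markov chain.

Fix a weight $\lambda$ and a positive character $\chi$ of the upper unipotent subgroup. To each possible value $z$ of $Z$ we attach a \emph{Landau--Ginzburg law}
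$$\Lambda_z^{\lambda,\chi}(db)\ \propto\ a(b)^\lambda\,e^{-\cW(b)}\prod_k\frac{dp_k}{p_k},$$
where $a(b)$ is the diagonal part of $b$ and the $p_k$ are toric coordinates. The vanishing coordinates of $z$ select a parabolic subgroup. The law lives on the corresponding geometric crystal of Berenstein and Kazhdan \cite{BK2}, and $\cW$ is the potential of Rietsch's mirror \cite{Rietsch} of the corresponding partial flag variety of the dual group. The projective line gives the GIG laws, and projective space gives the log-gamma polymer. Our main result is the equivalence
\begin{equation}\label{main}
\mu\text{ satisfies \eqref{RP}}\quad\Longleftrightarrow\quad \mu=\int\Lambda_z^{\lambda,\chi}\,m(dz)\ \text{ for some }\lambda,\ \chi\text{ and some law }m.
\end{equation}

The implication from right to left needs no assumption (Theorem \ref{sufficient}). It extends the cases treated in \cite{Ch,COSZ,Herent} to all parabolic subgroups. The main point is the converse (Theorem \ref{necessary}). We prove it when $\mu$ is spread-out, satisfies a moment condition, and has a diagonal part which can move in all directions. No density is required for $\mu$, and nothing is assumed about the Bruhat cells which carry it. Thus the partial flag varieties and their potentials are forced by a conditional independence property.

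The converse is proved at infinity. We first show that, after an exponential tilt, the limit $N_\infty$ of the unipotent part of $b_n$ is independent of $(Z_n)$. We expand this independence to first order in a large highest weight. Comparing two tilts gives differential equations which identify the law of $N_\infty$. The completeness of Whittaker functions then leads back to $\mu$.

For the walks in \eqref{main} with $\lambda$ in the open Weyl chamber, we show that the law of $N_\infty$ does not depend on $m$ and is given by independent gamma variables (Theorem \ref{dufresne}). We also obtain converses to the theorem of \cite{COSZ} (Theorem \ref{rsk}) and to the continuous-time theorems of Matsumoto--Yor, O'Connell and Chhaibi (Theorem \ref{levy}).

The result has two limits. As in \cite{Herent}, we characterize \eqref{RP} and not the Markov property alone. Also, our moment assumption has no counterpart in \cite{Herent}, so H\'erent's theorem is not formally a special case of ours. The spread-out assumption cannot be removed (Remark \ref{counter}).

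\subsection{Organization of the paper}
Section 2 recalls total positivity and defines the Landau--Ginzburg laws. Sections 3 and 4 prove the two implications in \eqref{main}. Section 5 contains the Dufresne identity. Sections 6 and 7 treat geometric RSK and L\'evy processes. An integrability lemma and a cancellation lemma are proved in the appendix.

\section{Preliminaries}

\subsection{Notation}
Let $G$ be the group of real points of a split connected reductive group with simply connected derived group. Let $d$ be its rank, $r\ge1$ its semisimple rank and $I=\{1,\dots,r\}$. We fix a pinning, with simple roots $\alpha_i$ and homomorphisms $\phi_i:SL_2\to G$, and set
$$x_i(c)=\phi_i\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad y_i(c)=\phi_i\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad \alpha_i^\vee(p)=\phi_i\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix},\quad \bar\sigma_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
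The Weyl group $W$ has simple reflections $\sigma_i$ and longest element $w_0$. For $J\subset I$, the longest element of $\langle\sigma_j:j\in J\rangle$ is $w_J$. The product of the $\bar\sigma_i$ along a reduced word of $w$ is denoted by $\bar w$.

The $x_i(c)$ generate a group $U$, and the $y_i(c)$ generate a group $N$. Let $A=\exp\fa$ be the identity component of the maximal torus, and $B=NA$. We write $b=N(b)a(b)$, $N_n=N(b_n)$ and $a_n=a(b_n)$. For $s\in\fa^*_{\mathbb C}$, put $a^s=e^{\langle s,\log a\rangle}$ and $s_i=\langle s,\alpha_i^\vee\rangle$. The open Weyl chamber is $\cC=\{s\in\fa^*:s_i>0\text{ for all }i\in I\}$.

Define homomorphisms $\eps_i:N\to\R$ and $\eps_i^+:U\to\R$ by $\eps_i(y_j(c))=\eps_i^+(x_j(c))=\delta_{ij}c$. With $\eps_i(b):=\eps_i(N(b))$, we have
\begin{equation}\label{eps}
\eps_i(bb')=\eps_i(b)+a(b)^{-\alpha_i}\eps_i(b').
\end{equation}
The group $B$ acts on $N$ by $b\cdot\xi=N(b)\,a(b)\xi a(b)^{-1}$. We write $M\cdot\nu$ for the induced action on measures, $*$ for convolution on $B$, and $f_*M$ for an image measure.

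Let $\omega_1,\dots,\omega_r$ be fundamental weights, $\rho$ their sum, and $\omega_{r+1},\dots,\omega_d$ a basis of the characters of $G$. Let $v_i$ be a highest weight vector in the representation with highest weight $\omega_i$. Let $v_i^*$ be the linear form equal to $1$ on $v_i$ and to $0$ on the other weight spaces. The corner minors are
$$Z^i(g)=v_i^*(\bar w_0^{-1}gv_i),\qquad 1\le i\le d.$$
They are invariant under multiplication by $U$ on both sides.

\subsection{Total positivity}
We use the following known facts, where $(i_1,\dots,i_\ell)$ is a reduced word of $w$.

\begin{enumerate}
\item[(T1)] (\cite{Lusztig,FZ}) The map $(c_k)\mapsto y_{i_1}(c_1)\cdots y_{i_\ell}(c_\ell)$ is a diffeomorphism from $\R_{>0}^\ell$ onto a set $N_w$ which depends only on $w$. The disjoint union $N_{\ge0}$ of the $N_w$ is a closed monoid. The set $N_{>0}=N_{w_0}$ is open in $N$ and is a two-sided ideal of $N_{\ge0}$. The sets $U_w,U_{\ge0},U_{>0}$ are defined in the same way with the $x_i$. One has $v_i^*(u\bar wv_i)\ge0$ for all $u\in U_{\ge0}$ and $w\in W$.
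\item[(T2)] (\cite{BZ}) The relation $\zeta\in u\bar wAU$ defines a diffeomorphism $\zeta\mapsto u$ from $N_w$ onto $U_{w^{-1}}$.
\item[(T3)] (\cite{GLO,Lam}) Let $w=w_0$, $u=x_{i_1}(\gamma_1)\cdots x_{i_\ell}(\gamma_\ell)\in U_{>0}$ and $\beta_k=\sigma_{i_1}\cdots\sigma_{i_{k-1}}\alpha_{i_k}$. The element $b\in B$ such that $bU=u\bar w_0U$ satisfies $a(b)=\prod_k\beta_k^\vee(\gamma_k)$. On $U_{>0}$, the Haar measure of $U$ is $du=a(b)^\rho\prod_kd\gamma_k/\gamma_k$.
\end{enumerate}

For $\zeta\in N_{\ge0}$, put $|\zeta|=\sum_i\eps_i(\zeta)=\sum_kc_k$, and define $|u|$ likewise on $U_{\ge0}$. The sets $\{|\zeta|\le R\}$ are compact. Let $B_{\ge0}=N_{\ge0}A$ and $B_{>0}=N_{>0}A$.

We call $X_{w,t}=B_{\ge0}\cap U\bar wtU$, for $w\in W$ and $t\in A$, a \emph{fibre}. Put $k_i(p)=y_i(1/p)\alpha_i^\vee(p)=x_i(p)\bar\sigma_ix_i(1/p)$. The element
\begin{equation}\label{chart}
b=k_{i_1}(p_1)\cdots k_{i_\ell}(p_\ell)\,t
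\end{equation}
belongs to $U\bar wtU$, and the coordinates $c_k$ of $N(b)$ satisfy
\begin{equation}\label{monomial}
c_k=p_k^{-1}\prod_{l<k}p_l^{-\langle\alpha_{i_k},\alpha_{i_l}^\vee\rangle},\qquad a(b)^\rho=t^\rho\prod_kp_k.
\end{equation}
By (T1) and the Bruhat decomposition, the fibres partition $B_{\ge0}$, and \eqref{chart} parametrizes $X_{w,t}$ by $\R_{>0}^\ell$.

On $X_{w,t}$ we have $Z^i=t^{\omega_i}$ if $w\omega_i=w_0\omega_i$, and $Z^i=0$ otherwise. Hence $Z$ takes its values in $E=\R_{\ge0}^r\times\R_{>0}^{d-r}$. For $b\in X_{w_0,t}$ we write $\theta(b)=t$, and we identify $Z(b)$ with $\theta(b)$. Thus, for $b\in B_{>0}$ and $\zeta\in N_{>0}$,
\begin{equation}\label{theta}
\theta(b)=\theta(N(b))\,a(b),\qquad \theta(\zeta)=\prod_{i\in I}\alpha_i^\vee(Z^i(\zeta)).
\end{equation}

\subsection{Landau--Ginzburg laws}
Fix $\lambda\in\fa^*$ and $\chi\in\R_{>0}^r$, and write $\chi(u)=\sum_i\chi_i\eps_i^+(u)$. We call the fibre $X_{w,t}$ \emph{admissible} if the formula
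$$\cW(u\bar wtu')=\chi(u)+\chi(u'),\qquad u,u'\in U,$$
defines a function on $U\bar wtU$. The next lemma is the classical computation behind Gelfand--Graev representations; see \cite[\S14]{Steinberg} and \cite{BK2}.

\begin{lemma}\label{admissible}
The fibre $X_{w,t}$ is admissible if and only if $w=w_0w_J$ for some $J\subset I$ and $t^{\alpha_j}=\chi_j/\chi_{j'}$ for all $j\in J$, where $\alpha_{j'}=w\alpha_j$. For each $z\in E$ there is exactly one admissible fibre $X_z$ on which $Z=z$.
\end{lemma}

\begin{proof}
Admissibility means that conjugation by $\bar wt$ preserves $\chi$ on the root subgroup of every $\beta>0$ such that $w\beta>0$. Now $\chi$ is nonzero on such a subgroup exactly when the root is simple. Let $J=\{j:w\alpha_j>0\}$.

Suppose that the fibre is admissible. Then the roots $w\alpha_j$, $j\in J$, are simple. For $i\in I\setminus J$, the negative root $w\alpha_i$ is not in their span, so $ww_J\alpha_i$ is negative. The same is clear for $i\in J$. Hence $ww_J=w_0$.

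Conversely, if $w=w_0w_J$, the roots $\beta$ above are the positive roots spanned by $J$, and $w\beta$ is simple exactly when $\beta$ is. Since $\bar wx_j(c)\bar w^{-1}=x_{j'}(c)$, the only remaining condition is $\chi_j=t^{\alpha_j}\chi_{j'}$.

On such a fibre, $Z^i=0$ for $i\in J$ and $Z^i=t^{\omega_i}$ for $i\notin J$. The $\alpha_j$ with $j\in J$ and the $\omega_i$ with $i\notin J$, $i\le d$, form a basis of $\fa^*$. This proves the last statement.
\end{proof}

\begin{definition}
For $z\in E$, the Landau--Ginzburg law $\Lambda_z=\Lambda_z^{\lambda,\chi}$ is the probability measure on $X_z$ given in the chart \eqref{chart} by
$$\Lambda_z(db)=\frac1{\mathcal I_\lambda(z)}\,a(b)^\lambda e^{-\cW(b)}\prod_k\frac{dp_k}{p_k}.$$
\end{definition}

The normalizing constant $\mathcal I_\lambda(z)$ is finite by Lemma \ref{finite}. The proof of Proposition \ref{mixtures} will show that $\Lambda_z$ does not depend on the reduced word.

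\begin{rem}\label{examples}
For $SL_2$ and $z>0$, the matrix $\left(\begin{smallmatrix}x&0\\z&1/x\end{smallmatrix}\right)$ has $\cW=\chi(x+1/x)/z$. So $\Lambda_z$ is the GIG kernel of \cite{Herent}.

For $GL_d$, take $w=\sigma_1\cdots\sigma_{d-1}$ and $t=\operatorname{diag}(1,\dots,1,q)$. Then \eqref{chart} is the bidiagonal matrix with ones below the diagonal and with diagonal $(p_1,p_2/p_1,\dots,q/p_{d-1})$. Here $w\alpha_j=\alpha_{j+1}$ for $j\le d-2$, so the fibre is admissible exactly when all the $\chi_i$ are equal. Multiplying a Hessenberg matrix with unit subdiagonal by $u\in U$, on either side, adds $\sum_i\eps_i^+(u)$ to its trace. Hence $\cW=\chi_1\operatorname{tr}$. Thus $\Lambda_z$ is the law of $d$ independent gamma variables with rate $\chi_1$, conditioned on their product being $q$.
\end{rem}

\begin{definition}
Let $\lambda\in\cC$. In \textup{(T3)}, let the $\gamma_k$ be independent gamma variables with shapes $\langle\lambda,\beta_k^\vee\rangle$ and rates $\chi_{i_k}$. We denote by $\Xi=\Xi_{\lambda,\chi}$ the law of $b\in X_{w_0,1}$, and by $\pi_{\lambda,\chi}$ the law of $N(b)$.
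\end{definition}

These laws are due to Chhaibi \cite{ChB}. They do not depend on the reduced word, since (T3) gives
\begin{equation}\label{Xi}
\Xi(db)\ \propto\ a(b)^{\lambda-\rho}e^{-\chi(u)}\,du,\qquad bU=u\bar w_0U,\quad u\in U_{>0}.
\end{equation}

\subsection{A change of variable}
We use the rational action of $U$ on $B$ from \cite{BK1}. Fix $i\in I$. For $c\ge0$ and $b\in B_{\ge0}$, put $j_c(b)=1-c\,\eps_i(b)$. Then
\begin{equation}\label{minor}
v_i^*(x_i(-c)bv_i)=a(b)^{\omega_i}j_c(b),
\end{equation}
so $x_i(-c)b\in BU$ forces $j_c(b)>0$. If $j_c(b)>0$, a computation in $SL_2$ gives an element $T_cb\in B$ such that
\begin{equation}\label{dressing}
x_i(-c)\,b=(T_cb)\,x_i(-c'),\qquad c'=c'(b)=\frac{c\,a(b)^{-\alpha_i}}{j_c(b)},\qquad a(T_cb)=\alpha_i^\vee(j_c(b))\,a(b).
\end{equation}
By \eqref{eps}, for $b,g\in B_{\ge0}$ we have $j_c(bg)>0$ if and only if $j_c(b)>0$ and $j_{c'}(g)>0$, where $c'=c'(b)$. In that case
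\begin{equation}\label{cocycle}
T_c(bg)=(T_cb)(T_{c'}g),\qquad j_c(bg)=j_c(b)\,j_{c'}(g).
\end{equation}

\begin{lemma}\label{jacobian}
The map $T_c$ is a bijection from $X_{w,t}\cap\{j_c>0\}$ onto $X_{w,t}$, and it preserves $\prod_kdp_k$.
\end{lemma}

\begin{proof}
Move $x_i(-c)$ through the product \eqref{chart}. It reaches the $k$-th factor as $x_i(-h_k)$, where $h_k\ge0$ depends only on $p_1,\dots,p_{k-1}$. If $i_k\neq i$, this factor is unchanged. If $i_k=i$, the constraint is $p_k>h_k$, and the factor becomes $k_i(p_k-h_k)$. The map is therefore triangular, bijective and of Jacobian one.
\end{proof}

\section{Markov property of the highest weight process and intertwining relation}

For a finite measure $M$ on $B_{\ge0}$, $i\in I$ and $c\ge0$, define the measure $K_{i,c}M$ by
\begin{equation}\label{K}
(K_{i,c}M)(F)=\int_{\{j_c>0\}}F(T_cb)\,j_c(b)^{\lambda_i-1}\,e^{\chi_i(c-c'(b))}\,M(db),\qquad F\ge0.
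\end{equation}

\begin{definition}
The finite measure $M$ is $(\lambda,\chi)$-conformal if $K_{i,c}M=M$ for all $i\in I$ and $c\ge0$.
\end{definition}

\begin{lemma}\label{stable}
If $M$ and $M'$ are $(\lambda,\chi)$-conformal, so are $M*M'$ and $f(Z)M$, for every bounded measurable $f\ge0$. If $s\in\fa^*$ and $a^sM$ is finite, then $a^sM$ is $(\lambda+s,\chi)$-conformal.
\end{lemma}

\begin{proof}
By \eqref{cocycle}, the weight in \eqref{K} for $(c,bg)$ is the product of the weights for $(c,b)$ and $(c'(b),g)$. Integrating first in $g$ and then in $b$ gives the claim for $M*M'$. The other claims follow from $Z(T_cb)=Z(b)$ and $a(T_cb)^s=j_c(b)^{s_i}a(b)^s$.
\end{proof}

\begin{proposition}\label{mixtures}
A finite measure $M$ on $B_{\ge0}$ is $(\lambda,\chi)$-conformal if and only if $M=\int_E\Lambda_z\,m(dz)$, with $m=Z_*M$.
\end{proposition}

\begin{proof}
By \eqref{monomial}, $\Lambda_z$ has a density proportional to $a^{\lambda-\rho}e^{-\cW}$ with respect to $\prod_kdp_k$. By \eqref{dressing}, $\cW(T_cb)=\cW(b)-\chi_i(c-c')$. So the ratio of the densities at $T_cb$ and at $b$ is the weight in \eqref{K}. By Lemma \ref{jacobian}, $\Lambda_z$ is conformal, and so is every mixture.

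Conversely, let $M$ be conformal. Since $T_c$ preserves the fibres, almost every conditional measure of $M$ on a fibre is fixed by $K_{i,c}$ for all $i$ and all rational $c\ge0$. Let $M'\ne0$ be a finite measure on $X_{w,t}$ with this property. It suffices to show that the fibre is admissible and that $M'$ is unique up to a constant.

Let $O=U\bar wtU$. The map $b\mapsto bU$ injects $X_{w,t}$ continuously into $O/U$, and both have dimension $\ell$. So $\Omega=X_{w,t}U$ is a connected open subset of $O$. Define a Radon measure on $\Omega$ by
$$\widetilde M(F)=\iint F(bu)\,a(b)^{\rho-\lambda}e^{-\chi(u)}\,M'(db)\,du.$$
Let $F\in\mathcal C_c^\infty(\Omega)$, extended by zero. Then, for rational $c\ge0$,
$$\widetilde M\big(F(\,\cdot\;x_i(c))\big)=e^{\chi_ic}\,\widetilde M(F),\qquad \widetilde M\big(F(x_i(-c)\;\cdot\,)\big)=e^{-\chi_ic}\,\widetilde M(F).$$
The first identity is the invariance of $du$. For the second, only $\{j_c>0\}$ contributes, by \eqref{minor}. We insert \eqref{dressing}, absorb $x_i(-c')$ into $u$, and use $K_{i,c}M'=M'$.

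Differentiating at $c=0$, we see that $\widetilde M$ is an eigendistribution of a set of generators of the Lie algebra of $U\times U$, hence of the whole Lie algebra. This group acts transitively on $O$ with an invariant measure. Therefore $\widetilde M$ has a smooth density $f$, and for $g\in\Omega$ and $u,u'$ close to $1$,
$$f(ugu')=e^{-\chi(u)-\chi(u')}f(g).$$
Choose $g$ with $f(g)\ne0$. Its stabilizer is unipotent, hence connected. So $ugu'=g$ implies $\chi(u)+\chi(u')=0$, and the fibre is admissible. Finally, $fe^{\cW}$ is locally constant on the connected set $\Omega$. This gives uniqueness.
\end{proof}

\begin{theorem}\label{sufficient}
Let $\mu=\int_E\Lambda_z^{\lambda,\chi}\,m(dz)$, where $m$ is any probability measure on $E$. Then, for all $n\ge1$,
$$\PP(b_n\in\cdot\mid Z_1,\dots,Z_n)=\Lambda_{Z_n}\quad\text{a.s.}$$
The process $(Z_n)$ is a homogeneous Markov chain with kernel $Q(z,\cdot)=Z_*(\Lambda_z*\mu)$. If $P$ is the kernel of $(b_n)$, then $\Lambda P=Q\Lambda$.
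\end{theorem}

\begin{proof}
Let $f_1,\dots,f_n\ge0$ be bounded and measurable. By Lemma \ref{stable} and induction, the measure
\begin{equation}\label{weighted}
F\mapsto\E\big(f_1(Z_1)\cdots f_n(Z_n)F(b_n)\big)
\end{equation}
is conformal. By Proposition \ref{mixtures}, its value at $F$ is $\E(f_1(Z_1)\cdots f_n(Z_n)\Lambda_{Z_n}(F))$. This gives the conditional law, and hence the Markov property. The same proposition, applied to $\Lambda_z*\mu$, gives the intertwining relation.
\end{proof}

\section{A characterization of Landau--Ginzburg laws}

We prove the converse of Theorem \ref{sufficient} under three assumptions.
\begin{enumerate}
\item[(H1)] The law $\mu$ is spread-out: some $\mu^{*p}$ is not singular with respect to a Haar measure of $B$.
\item[(H2)] The origin of $\R^r$ is an interior point of the convex hull of the support of $(\log a(g_0)^{\alpha_i})_{i\in I}$.
\item[(H3)] For all $s\in\fa^*$, we have $\E\big(a(g_0)^s(1+|N(g_0)|)\big)<\infty$.
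\end{enumerate}

\subsection{Exponential tilts}
We begin with a lemma which does not use these assumptions.

\begin{lemma}\label{series}
Assume that $\mu(\eps_i>0)>0$ for all $i$. If all the series $\sum_na_n^{-\alpha_i}\eps_i(g_n)$ converge a.s., then $N_n$ converges a.s. and each $a_n^{-\alpha_i}$ tends to $0$ in probability. These series converge a.s. if $\mu\cdot\nu=\nu$ for some probability measure $\nu$ on $N_{\ge0}$.
\end{lemma}

\begin{proof}
The partial sums are the $\eps_i(N_n)$. For $k\ge n$, the element $N_n^{-1}N_k$ is in $N_{\ge0}$, and $|N_n^{-1}N_k|=|N_k|-|N_n|$. This gives the convergence of $N_n$. The terms of the series tend to $0$ and $g_n$ is independent of $a_n$, so $a_n^{-\alpha_i}\to0$ in probability. Finally, if $\xi$ has law $\nu$ and is independent of the walk, then $\eps_i(N_n)\le\eps_i(b_n\cdot\xi)$, and the law of the right-hand side does not depend on $n$.
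\end{proof}

From now until Theorem \ref{necessary}, $\mu$ satisfies (H1)--(H3) and \eqref{RP}. Put $\hat\mu(s)=\mu(a^s)$ and $\mu_s=a^s\mu/\hat\mu(s)$. Let $\PP_s$ be the law of the walk with increments $\mu_s$. On $\cF_n=\sigma(g_0,\dots,g_{n-1})$, its density $a_n^s/\hat\mu(s)^n$ is a positive function of $b_n$. So $\mu_s$ also satisfies \eqref{RP} and (H1)--(H3).

The drift of $\log a_n$ under $\PP_s$ is $\nabla\log\hat\mu(s)$. As for every full exponential family with everywhere finite Laplace transform, it ranges over the interior of the convex hull of the support of $\log a(g_0)$. By (H2), the open set
$$S=\{s\in\fa^*:\langle\alpha_i,\nabla\log\hat\mu(s)\rangle>0\text{ for all }i\in I\}$$
is not empty.

By (H1), the singular part of $\mu_s^{*n}$ has a mass which tends to $0$. The absolutely continuous part is carried by $B_{>0}$. So a.s. $b_n\in B_{>0}$ for large $n$, and in particular $\mu(\eps_i>0)>0$. We record three consequences of Lemma \ref{series}.
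\begin{enumerate}
\item[(S1)] If $s\in S$, the law of large numbers shows that $N_n$ converges $\PP_s$-a.s. to some $N_\infty\in N_{>0}$. Its law $\nu_s$ satisfies $\mu_s\cdot\nu_s=\nu_s$, so it is absolutely continuous by (H1).
\item[(S2)] If $\mu_s$ has a stationary probability measure on $N_{\ge0}$, then $s\in S$. Indeed, a real random walk with finite variance which tends to $+\infty$ in probability has a positive drift.
\item[(S3)] If $s$ and $s-\alpha_i$ are in $S$, then $\hat\mu(s-\alpha_i)<\hat\mu(s)$ by convexity of $\log\hat\mu$. Hence
$$m_i(s):=\nu_s(\eps_i)=\mu_s(\eps_i)\sum_{n\ge0}\big(\hat\mu(s-\alpha_i)/\hat\mu(s)\big)^n\in(0,\infty).$$
\end{enumerate}

\begin{lemma}\label{indep}
For $s\in S$, the variable $N_\infty$ is independent of $(Z_n)_{n\ge1}$ under $\PP_s$.
\end{lemma}

\begin{proof}
We may assume that $s=0$. Let $F$ be measurable on $N$ with $|F|\le1$. Since $\E(F(N_\infty)\mid\cF_n)$ is a function of $b_n$, \eqref{RP} gives
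$$\E(F(N_\infty)\mid Z_1,\dots,Z_n)=h_n(Z_n),\qquad |h_n|\le1.$$
This martingale converges in $L^1$ to a variable $H$. We must show that $H$ is constant.

Fix $\delta>0$. Choose $p$ such that the absolutely continuous part $\mu'$ of $\mu^{*p}$ has mass at least $1-\delta$. For $t\in A$, put
$$\bar h_n(t)=\int h_{n+p}(t\,a(g))\,\mu'(dg).$$
Since $a_*\mu'$ has a density, the $\bar h_n$ are uniformly equicontinuous functions of $\log t$.

For large $n$, write $b_n=u_n\bar w_0\theta(b_n)u_n'$. Then $a_nu_n'a_n^{-1}$ is the last factor in the same decomposition of $N_n$, so it converges. Since $a_n^{-\alpha_i}\to0$ for all $i$, we get $u_n'\to1$ a.s. Because $\bar w_0N\bar w_0^{-1}=U$, we have
\begin{equation}\label{step}
\theta(b_ng)=\theta(b_n)\,a(g')\qquad\text{whenever }u_n'gU=g'U\text{ with }g'\in B.
\end{equation}
View $B$ as an open subset of $G/U$. As $u\to1$, the translate of $\mu'$ by $u$ tends to $\mu'$ in total variation. So $\E(h_{n+p}(Z_{n+p})\mid\cF_n)$ is a.s. within $\delta+o(1)$ of $\bar h_n(\theta(N_n)a_n)$. This conditional expectation tends to $H$ in $L^1$.

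Extend $\theta$ by $1$ outside $B_{>0}$. Since $\theta(N_n)$ converges, equicontinuity gives, for all large $k$,
$$\limsup_{n\to\infty}\ \E\big|H-\bar h_n(\theta(N_k)a_n)\big|\le2\delta.$$
Given $\cF_k$, the variable $\theta(N_k)a_n$ is a fixed translate of a copy of $a_{n-k}$. A convolution power of the law of $\log a(g_0)$ dominates a multiple of the uniform law on a cube. So the total variation distance between the law of $a_{n-k}$ and any fixed translate of it tends to $0$. It follows that $\E(H\mid\cF_k)$ is at $L^1$-distance at most $2\delta$ from the constants. Let $k\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{Large highest weights}
Fix $i\in I$ and a finite set $\Sigma\subset S$. By (H2), some tilt has a drift $v$ with $0<\alpha_i(v)<\alpha_j(v)$ for all $j\ne i$. Let $t_n=\theta(b_n)$, for large $n$, be a typical trajectory under this tilt. Then
\begin{equation}\label{scales}
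t_n^{-\alpha_i}\to0,\qquad t_n^{-\alpha_j}=o(t_n^{-\alpha_i})\quad(j\ne i).
\end{equation}
Let $L_n^s$ be the conditional law of $N_n$ under $\PP_s$ given $Z_n=t_n$. The measures $\PP_s$ are equivalent on each $\cF_n$, so the trajectory can be chosen such that the following two properties hold for all $s,s'\in\Sigma$. First, by \eqref{theta} and Bayes' formula,
\begin{equation}\label{bayes}
L_n^{s'}=\theta^{s-s'}L_n^s\big/L_n^s(\theta^{s-s'}).
\end{equation}
Second, by Lemma \ref{indep}, if $\zeta\sim L_n^s$ and $\xi\sim\nu_s$ are independent, then
\begin{equation}\label{fixed}
\zeta\eta\sim\nu_s,\qquad\text{where }\eta=a\xi a^{-1}\text{ and }a=\theta(\zeta)^{-1}t_n.
\end{equation}
Note that
\begin{equation}\label{eta}
\eps_j(\eta)=t_n^{-\alpha_j}\,\theta(\zeta)^{\alpha_j}\,\eps_j(\xi).
\end{equation}

\begin{lemma}\label{limit}
For $s,s'\in\Sigma$, we have $|\eta|\to0$ in probability and $L_n^s\to\nu_s$ weakly on $N_{>0}$. Moreover,
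\begin{equation}\label{family}
L_n^s(\theta^{s-s'})\to\nu_s(\theta^{s-s'})<\infty,\qquad \nu_{s'}=\theta^{s-s'}\nu_s\big/\nu_s(\theta^{s-s'}).
\end{equation}
\end{lemma}

\begin{proof}
The variables $\xi$ and $\zeta\eta$ have a fixed law on $N_{>0}$. So, for the first claim, it suffices to consider deterministic sequences for which they stay in a compact subset of $N_{>0}$. Then $|\zeta|+|\eta|$ is bounded. Along a subsequence, $\zeta\to\zeta_*$ and $\eta\to\eta_*$ in $N_{\ge0}$, with $\zeta_*\eta_*\in N_{>0}$. Let $J=\{j:\eps_j(\eta_*)>0\}$. We must show that $J$ is empty.

For $k\in I\setminus J$, the element $\eta_*$ fixes $v_k$, so $Z^k(\zeta_*)=Z^k(\zeta_*\eta_*)>0$. For $j\in J$, \eqref{scales} and \eqref{eta} give $\theta(\zeta)^{\alpha_j}\to\infty$. By \eqref{theta},
$$\sum_{k\in J}\langle\alpha_j,\alpha_k^\vee\rangle\log Z^k(\zeta)\to+\infty\qquad\text{for all }j\in J.$$
The inverse of a Cartan matrix has nonnegative entries. So $Z^k(\zeta)\to\infty$ for all $k\in J$. Since $\zeta$ converges, $J$ is empty.

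Now \eqref{fixed} gives $L_n^s\to\nu_s$. Test \eqref{bayes} against a nonnegative $F\in\mathcal C_c(N_{>0})$ with $\nu_s(F)>0$ and $\nu_{s'}(F)>0$. This shows that $L_n^s(\theta^{s-s'})$ tends to some $C\in(0,\infty)$. Then \eqref{bayes} gives $C\nu_{s'}=\theta^{s-s'}\nu_s$, which identifies $C$.
\end{proof}

Since $\Sigma$ is arbitrary, the second formula in \eqref{family} holds for all $s,s'\in S$. Let $\tilde\nu_s$ be the image of $\nu_s$ under $\zeta\mapsto\zeta\theta(\zeta)^{-1}$. It is a law on $X_{w_0,1}$.

\begin{proposition}\label{exchange}
For $s\in S$,
\begin{equation}\label{burke}
\mu_s*\tilde\nu_s=\tilde\nu_s*(a_*\mu_s).
\end{equation}
Moreover, $s+\delta\in S$ for every $\delta\in\fa^*$ such that $\delta_j\ge0$ for all $j\in I$.
\end{proposition}

Before the proof we record a formula. Write $\zeta\in N_{>0}$ as $u\bar w_0\theta u'$, and put $q_j=\eps_j^+(u')$ and $\alpha_{j^*}=-w_0\alpha_j$. In $SL_2$ one checks that $x_j(q)y_j(c)\in y_j(\frac c{1+cq})\alpha_j^\vee(1+cq)U$. Since $\bar w_0y_j(c)\bar w_0^{-1}=x_{j^*}(-c)$, we obtain
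\begin{equation}\label{right}
\zeta\,y_j(c)\in u\;x_{j^*}\!\Big(-\frac{c\,\theta^{-\alpha_j}}{1+cq_j}\Big)\,\bar w_0\,\theta\,\alpha_j^\vee(1+cq_j)\,U.
\end{equation}
Thus $Z^j(\zeta y_j(c))=(1+cq_j)Z^j(\zeta)$, and the other minors are unchanged. This is positive for all $c>0$, so $q_j\ge0$. Hence each $Z^j(N_n)$ is nondecreasing in $n$ once $N_n\in N_{>0}$.

\begin{proof}[Proof of Proposition \ref{exchange}]
We may assume that $s=0$, and we write $\nu=\nu_0$. Integrate $F(N(b))a(b)^{s'}$, with $F$ bounded and $s'\in S$, against the two sides of \eqref{burke}. By \eqref{family}, the results are $\hat\mu(s')\nu(\theta^{-s'})$ times $(\mu_{s'}\cdot\nu_{s'})(F)$ and $\nu_{s'}(F)$ respectively. They are equal by (S1). Since $S$ is a neighbourhood of $0$, uniqueness of Laplace transforms proves \eqref{burke}.

Suppose that the ray $\R_+\delta$ leaves $S$, and let $s_0=\tau_0\delta$ be its first point outside $S$. Choose $n$ and $\kappa>0$ such that
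$$\PP_{s_0}\big(N_n\in N_{>0},\ \theta(N_n)^\delta\ge\kappa\big)>\tfrac12.$$
The same holds under $\PP_{\tau\delta}$ for $\tau<\tau_0$ close to $\tau_0$. On this event $\theta(N_\infty)^\delta\ge\kappa$, by monotonicity of the minors. So \eqref{family} gives
$$\tfrac12\le\nu_{\tau\delta}(\theta^\delta\ge\kappa)\le\kappa^{-\tau}\big/\nu(\theta^{-\tau\delta}).$$
By Fatou's lemma, $\nu(\theta^{-s_0})<\infty$. Multiply \eqref{burke} by $a^{s_0}$ and project onto $N$. This shows that the finite measure $\theta^{-s_0}\nu$ is stationary for $\mu_{s_0}$. By (S2), $s_0\in S$, which is a contradiction.
\end{proof}

\subsection{Identification of the limit law}
By Proposition \ref{exchange}, after replacing $\mu$ with a tilt, we may assume that $S$ contains
$$\Sigma=\{0,\rho\}\cup\{-\alpha_j,\ \rho-\alpha_j:j\in I\}.$$
We write $\nu=\nu_0$. On $N_{>0}$, define
$$R_jF(\zeta)=\frac d{dc}F(\zeta y_j(c))\Big|_{c=0},\qquad V_j=\theta^{\alpha_j}R_j,\qquad \varphi_j=\theta^{\alpha_j}q_j.$$
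By \eqref{right}, $V_j\theta^s=s_j\varphi_j\theta^s$. The same formula shows that, in the coordinate $u\in U_{>0}$ of (T2), the vector field $-V_j$ generates right multiplication by $x_{j^*}(c)$.

The function $\varphi_j$ is real-analytic. It is not identically zero, for otherwise $Z^j$ would be constant on $N$. It satisfies $\varphi_j(a\zeta a^{-1})=a^{w_0\alpha_j}\varphi_j(\zeta)$, so it is not constant.

\begin{proposition}\label{identify}
There are $\lambda\in\cC$ and $\chi\in\R_{>0}^r$ such that $\tilde\nu_0=\Xi_{\lambda,\chi}$.
\end{proposition}

\begin{proof}
Fix $i$, and take the sequence $t_n$ attached to $i$ and $\Sigma$. Let $F\in\mathcal C_c^\infty(N_{>0})$. An element $\eta\in N_{\ge0}$ is a product of factors $y_j(c)$ whose parameters are nonnegative with sum $|\eta|$. The functions $R_jF$ and $R_kR_jF$ are bounded. Hence, uniformly in $\zeta$,
\begin{equation}\label{taylor}
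\Big|F(\zeta\eta)-F(\zeta)-\sum_j\eps_j(\eta)R_jF(\zeta)\Big|\le C\,|\eta|\min(1,|\eta|).
\end{equation}

Let $s\in\{0,\rho\}$, and take $\zeta,\eta$ as in \eqref{fixed}. Lemma \ref{limit}, with $s'=s-\alpha_j$, shows that $\theta^{\alpha_j}$ is uniformly integrable under the laws $L_n^s$. By (S3), \eqref{scales} and \eqref{eta}, the variables $t_n^{\alpha_i}|\eta|$ are uniformly integrable. Since $|\eta|\to0$ in probability, the right-hand side of \eqref{taylor} has expectation $o(t_n^{-\alpha_i})$. The sum in \eqref{taylor} has expectation $\sum_jt_n^{-\alpha_j}m_j(s)L_n^s(V_jF)$. Therefore
\begin{equation}\label{first}
t_n^{\alpha_i}\big(\nu_s(F)-L_n^s(F)\big)\to m_i(s)\,\nu_s(V_iF).
\end{equation}

Assume now that $\nu(F)=0$. Apply \eqref{first} to $F$ with $s=0$, and to $\theta^\rho F$ with $s=\rho$. By \eqref{bayes} and \eqref{family}, both statements compute the limit of $-t_n^{\alpha_i}L_n^0(F)$. We obtain
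$$m_i(0)\,\nu(V_iF)=m_i(\rho)\,\nu(V_iF+\varphi_iF).$$
If $m_i(0)=m_i(\rho)$, then $\nu(\varphi_iF)=0$ whenever $\nu(F)=0$, so $\varphi_i$ is $\nu$-a.s. constant. This is impossible, because $\nu$ is absolutely continuous. So we can put $\kappa_i=m_i(\rho)/(m_i(\rho)-m_i(0))$. The linear form $F\mapsto\nu(V_iF+\kappa_i\varphi_iF)$ vanishes on the kernel of $\nu$. Hence there is a real number $\chi_{i^*}$ such that
$$\nu(V_iF+\kappa_i\varphi_iF)=-\chi_{i^*}\,\nu(F)\qquad\text{for all }F\in\mathcal C_c^\infty(N_{>0}).$$

This holds for every $i$. Put $\kappa=\sum_{i\in I}\kappa_i\omega_i$ and $\lambda=\rho-\kappa$. The measure $\nu'=\theta^{-\kappa}e^{\chi(u)}\nu$ then satisfies $\nu'(V_iF)=0$ for all $i$ and $F$. The $V_i$ generate the Lie algebra of left-invariant vector fields on $U$, and $U_{>0}$ is connected. So $\nu'$ is a multiple of $du$.

For $b=\zeta\theta(\zeta)^{-1}$ we have $\theta(\zeta)^\kappa=a(b)^{\lambda-\rho}$. By (T3), $\tilde\nu_0$ is proportional to
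$$\prod_k\gamma_k^{\langle\lambda,\beta_k^\vee\rangle-1}e^{-\chi_{i_k}\gamma_k}\,d\gamma_k.$$
This measure is finite, which forces $\lambda\in\cC$ and $\chi_i>0$ for all $i$.
\end{proof}

\subsection{Back to the increments}
Let $K^\circ_{i,c}$ be defined as in \eqref{K}, with $e^{\chi_ic}$ in place of $e^{\chi_i(c-c'(b))}$.

\begin{lemma}\label{Kzero}
Let $\lambda\in\cC$, $\chi\in\R_{>0}^r$ and $\Xi=\Xi_{\lambda,\chi}$.
\begin{enumerate}[(i)]
\item A finite measure on $B_{>0}$ is fixed by all the $K_{i,c}^\circ$ if and only if it equals $\Xi*M_0$ for some finite measure $M_0$ on $A$.
\item For every finite measure $M$ on $B_{\ge0}$, we have $K_{i,c}^\circ(M*\Xi)=(K_{i,c}M)*\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $X_{w_0,t}$, use the coordinate $u\in U_{>0}$ given by $bU=u\bar w_0tU$. The bijection $T_c$ of Lemma \ref{jacobian} is $u\mapsto x_i(-c)u$. It multiplies $a^{\lambda-\rho}e^{-\chi(u)}$ by $j_c^{\lambda_i-1}e^{\chi_ic}$. By \eqref{Xi}, the measure $\Xi*\delta_t$ is fixed by $K^\circ_{i,c}$.

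Conversely, let $M'$ be a finite measure on this fibre which is fixed for all $i$ and all rational $c$. Then $a^{\rho-\lambda}e^{\chi(u)}M'$ is annihilated by the generators of left translations, so it is a multiple of $du$. Disintegration along $t$ gives (i).

By \eqref{cocycle}, the weight of $K^\circ$ for $(c,bg)$ is the weight of $K$ for $(c,b)$ times the weight of $K^\circ$ for $(c'(b),g)$. Integrating in $g$ against $\Xi$ gives (ii).
\end{proof}

\begin{theorem}\label{necessary}
Let $\mu$ be a probability measure on $B_{\ge0}$ which satisfies \textup{(H1)--(H3)}. Then $\mu$ satisfies the Rogers--Pitman criterion \eqref{RP} if and only if
$$\mu=\int_E\Lambda_z^{\lambda,\chi}\,m(dz)$$
for some $\lambda\in\fa^*$, some $\chi\in\R_{>0}^r$ and some probability measure $m$ on $E$.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{sufficient}. For the other, Lemma \ref{stable} and Proposition \ref{mixtures} show that it suffices to prove that one tilt of $\mu$ is conformal. Replace $\mu$ with the tilt used in Proposition \ref{identify}. Then \eqref{burke} reads $\mu*\Xi=\Xi*(a_*\mu)$. By Lemma \ref{Kzero},
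$$(K_{i,c}\mu)*\Xi=K_{i,c}^\circ(\mu*\Xi)=\mu*\Xi.$$
In particular $K_{i,c}\mu$ has mass one. By Lemma \ref{cancel}, $K_{i,c}\mu=\mu$.
\end{proof}

\begin{rem}\label{nonvacuous}
Every partial flag variety occurs in Theorem \ref{necessary}. Indeed, let $G$ be simple and $\mu=\Lambda_z$ with $z\ne0$. Lemma \ref{finite} gives (H3). Every simple reflection occurs in $w_0w_J$ when $J\ne I$, so $a:X_z\to A$ is a surjective submersion. This gives (H2).

For the same reason, $b_n\in B_{>0}$ for large $n$. By Theorem \ref{sufficient}, $b_n$ has a positive density on its fibre given $Z_n$. So $u_n'$ is arbitrarily close to $1$ with positive probability. The map $g\mapsto a(g')$ of \eqref{step} is then a submersion on a nonempty open set. Hence the law of $Z_{n+1}$ is not singular, and neither is that of $b_{n+1}$. This gives (H1).
\end{rem}

\begin{rem}\label{counter}
The theorem fails without (H1). In $SL_2$, let $\mu$ charge two matrices $\left(\begin{smallmatrix}\gamma&0\\ \delta&1/\gamma\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\gamma'&0\\ \delta'&1/\gamma'\end{smallmatrix}\right)$, where $\gamma<1<\gamma'$ and the four positive parameters are algebraically independent. Then $Z_n=\sum_k\delta_k\prod_{j<k}\gamma_j^{-1}\prod_{k<j<n}\gamma_j$, and the terms have distinct degrees in $(\gamma,\gamma')$. So $Z_n$ determines all the increments, and \eqref{RP} holds trivially.
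\end{rem}

\section{Stationary measure for the $N$-part and Dufresne identity}

No moment or regularity assumption is made in this section.

\begin{proposition}\label{burkeiff}
Let $\lambda\in\cC$ and $\Xi=\Xi_{\lambda,\chi}$. A finite measure $M$ on $B_{\ge0}$ is $(\lambda,\chi)$-conformal if and only if $M*\Xi=\Xi*(a_*M)$.
\end{proposition}

\begin{proof}
The identity implies conformality, as in the proof of Theorem \ref{necessary}. If $M$ is conformal, Lemma \ref{Kzero} gives $M*\Xi=\Xi*M_0$. Project this onto $A$. By (T3), the Fourier transform of $a_*\Xi$ is a product of Mellin transforms of gamma laws, so it does not vanish. Hence $M_0=a_*M$.
\end{proof}

\begin{theorem}[Dufresne identity]\label{dufresne}
Let $\mu=\int_E\Lambda_z^{\lambda,\chi}\,m(dz)$ with $\lambda\in\cC$, and assume that $\mu(\eps_i>0)>0$ for all $i$. Then $N_n$ converges a.s. Its limit $N_\infty$ has law $\pi_{\lambda,\chi}$, whatever $m$ is, and it is independent of $(Z_n)_{n\ge1}$. In particular, $1/\eps_i(N_\infty)$ has the gamma law with shape $\lambda_i$ and rate $\chi_i$.
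\end{theorem}

\begin{proof}
Write $\pi=\pi_{\lambda,\chi}$. Projecting Proposition \ref{burkeiff} onto $N$ gives $M\cdot\pi=M(1)\pi$ for every conformal $M$. Let $\xi\sim\pi$ be independent of the walk. By Lemma \ref{series}, $N_n$ converges a.s. and $b_n\cdot\xi\to N_\infty$ in probability. Now take for $M$ the measure \eqref{weighted}. For $n\ge k$ and $F$ bounded and continuous, we get
$$\E\big(f_1(Z_1)\cdots f_k(Z_k)F(b_n\cdot\xi)\big)=\E\big(f_1(Z_1)\cdots f_k(Z_k)\big)\,\pi(F).$$
Letting $n\to\infty$ gives the law and the independence.

For the last claim, take $i_1=i$ in (T3). Replacing $\gamma_1$ with $\gamma_1-c$ multiplies $a(b)^{\omega_i}$ by $1-c/\gamma_1$. By \eqref{minor}, $\eps_i(b)=1/\gamma_1$.
\end{proof}

\begin{cor}
Fix $\lambda\in\fa^*$ and $\chi$. The laws $\Lambda_z$, $z\in E$, commute under convolution. The Markov kernels $Q_{z'}(z,\cdot)=Z_*(\Lambda_z*\Lambda_{z'})$ commute, and the functions $\Phi_s=\mathcal I_{\lambda+s}/\mathcal I_\lambda$, $s\in\fa^*$, satisfy $Q_{z'}\Phi_s=\Phi_s(z')\,\Phi_s$.
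\end{cor}

\begin{proof}
For the commutation, a tilt reduces us to $\lambda\in\cC$. By Proposition \ref{burkeiff}, $\Lambda_z*\Lambda_{z'}*\Xi$ is symmetric in $z$ and $z'$, and Lemma \ref{cancel} applies. The rest follows from $\Lambda_z*\Lambda_{z'}=\int Q_{z'}(z,dz'')\Lambda_{z''}$ and $\Lambda_z(a^s)=\Phi_s(z)$.
\end{proof}

On the interior of $E$, the $\mathcal I_\lambda$ are Whittaker functions \cite{ChW,Lam}. So each partial flag variety gives a family of positive operators which these functions diagonalize. For projective space, integration over $q$ gives the Baxter operator of \cite{GLOBaxter}, up to a Doob transform.

\section{A converse for the geometric RSK correspondence}

Let $G=GL_d$ with $d\ge2$. Let $g_n$ be the bidiagonal matrix with ones below the diagonal and with positive diagonal entries $\gamma_{n,1},\dots,\gamma_{n,d}$. Up to signs, the entries of $b_n^{-1}$ are the partition functions of the directed polymer with weights $1/\gamma_{n,j}$. The matrix $b_n$ encodes the insertion tableau of the geometric RSK correspondence for these weights, and $Z_n$ encodes its shape \cite{NY,COSZ}.

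\begin{theorem}\label{rsk}
Assume that the $\gamma_{n,j}$ are independent and have finite moments of all positive orders. Assume that $\gamma_{n,j}$ has a density $f_j$ which is a.e. positive on $\R_{>0}$ and does not depend on $n$. Then \eqref{RP} holds if and only if the $f_j$ are gamma densities with a common rate.
\end{theorem}

\begin{proof}
The sufficiency is due to \cite{COSZ}. It also follows from Remark \ref{examples} and Theorem \ref{sufficient}.

Assume \eqref{RP}. For $R>1$, let $\mu^R$ be the law $\mu$ conditioned on $\det g_0\in[1/R,R]$. Since $\det g_k=Z_{k+1}^d/Z_k^d$, this amounts to conditioning on an event of $\sigma(Z_1,\dots,Z_n)$. So $\mu^R$ satisfies \eqref{RP}. It clearly satisfies (H2). It satisfies (H3), because $\eps_j(g_0)=1/\gamma_{0,j}$ and $1/\gamma_{0,j}\le R\prod_{l\ne j}\gamma_{0,l}$. Assumption (H1) depends only on the measure class, so it can be checked on gamma densities, where the argument of Remark \ref{nonvacuous} applies.

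By Theorem \ref{necessary} and Remark \ref{examples}, all the $\chi_i$ are equal. Moreover, there are real numbers $e_j$ and a function $h$ such that
$$\prod_jf_j(\gamma_j)=h\Big(\prod_j\gamma_j\Big)\prod_j\gamma_j^{e_j-1}e^{-\chi_1\gamma_j}\qquad\text{a.e. on }\Big\{\frac1R\le\prod_j\gamma_j\le R\Big\}.$$
The conditional law on one fibre determines $\chi_1$, and it determines the $e_j$ up to a common shift. So these numbers can be chosen independently of $R$, and the identity holds a.e. on $\R_{>0}^d$. It is Pexider's equation for the positive measurable functions $f_j(\gamma)\gamma^{1-e_j}e^{\chi_1\gamma}$. Hence these functions are a.e. equal to multiples of a common power of $\gamma$.
\end{proof}

\section{A converse to the continuous-time Matsumoto--Yor theorem}

Let $G$ be semisimple, and let $(Y_\tau)_{\tau\ge0}$ be a L\'evy process in $\fa$ with all exponential moments. Define $b_\tau=N_\tau e^{Y_\tau}$ by
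$$N_0=1,\qquad N_\tau^{-1}\,dN_\tau=\sum_ie^{-\alpha_i(Y_\tau)}\,y_i'(0)\,d\tau.$$
For $SL_2$, the corner of $b_\tau$ is given by \eqref{MY}. At integer times, $(b_n)$ is a random walk on $B_{\ge0}$ whose law $\mu$ satisfies (H3). By H\"ormander's theorem, (H1) and (H2) hold for instance when $Y$ has a nondegenerate Gaussian part and a finite L\'evy measure.

\begin{theorem}\label{levy}
If $\mu$ satisfies \textup{(H1)}, \textup{(H2)} and \eqref{RP}, then $Y$ is a Brownian motion with drift, and its covariance is $W$-invariant.
\end{theorem}

\begin{proof}
Let $\kappa(s)=\log\E\,e^{\langle s,Y_1\rangle}$. By Theorem \ref{necessary}, there are $\lambda$ and $\chi$ such that each $\mu_s$ is $(\lambda+s,\chi)$-conformal. Suppose that $\lambda_i+s_i>1$ for all $i$. Theorem \ref{dufresne} gives the mean of $\eps_i(N_\infty)=\int_0^\infty e^{-\alpha_i(Y_\tau)}d\tau$ under $\PP_s$:
$$\int_0^\infty e^{\tau(\kappa(s-\alpha_i)-\kappa(s))}\,d\tau=\frac{\chi_i}{\lambda_i+s_i-1}.$$
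By analyticity, $\kappa(s)-\kappa(s-\alpha_i)=(\lambda_i+s_i-1)/\chi_i$ for all $s$.

Let $\Gamma:\fa^*\to\fa$ be the Gaussian covariance and $\Pi$ the L\'evy measure. The Hessian of $\kappa$ is $\Gamma+\int y\otimes y\,e^{\langle s,y\rangle}\Pi(dy)$. It is periodic under the root lattice, hence bounded, so $\Pi=0$. Then $\Gamma\alpha_i=\alpha_i^\vee/\chi_i$. This says that each $\sigma_i$ is an orthogonal reflection for $\Gamma$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{finite}
On an admissible fibre $X_{w,t}$ we have $\cW\ge0$, and there is a constant $C$ such that $p_k^{\pm1}\le C(1+\cW)^C$ for all $k$. Consequently, every monomial in the $p_k$ with real exponents is integrable against $e^{-\cW}\prod_kdp_k/p_k$.
\end{lemma}

\begin{proof}
By (T2), write $b=u\bar wtu'$ with $u\in U_{w^{-1}}$ and $u'\in U$. For $j\in I$, apply the equality $u\bar wt=bu'^{-1}$ to the vector $\bar\sigma_jv_j$. This gives
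$$t^{\sigma_j\omega_j}\,v_j^*(u\bar w\bar\sigma_jv_j)=-a(b)^{\omega_j}\,\eps_j^+(u').$$
If $w\alpha_j<0$, then $\bar w\bar\sigma_jv_j=-\overline{w\sigma_j}\,v_j$, so the left-hand side is nonpositive by (T1). If $w\alpha_j>0$, write $u=\zeta\bar w^{-1}h\zeta'$, with $\zeta,\zeta'\in N$ and $h$ in the maximal torus. The vector $\bar w\bar\sigma_jv_j$ has weight $w\omega_j-w\alpha_j$, so its image under $h\zeta'$ has no component of weight $w\omega_j$. The left-hand side is then zero. In both cases $\eps_j^+(u')\ge0$. Therefore
$$\cW(b)\ge\chi(u)\ge|u|\min_i\chi_i.$$

Call a function on the fibre \emph{tame} if it is bounded by $C(1+\cW)^C$ for some $C$. For $i\in I$, the coordinates of $bv_i=t^{\omega_i}u\bar wv_i$ are polynomials in $u$, so they are tame. Two of them are $a(b)^{\omega_i}$ and $a(b)^{\omega_i}\eps_i(b)$.

Let $\iota$ be the anti-automorphism of $G$ which fixes all $x_i(c)$ and $y_i(c)$ and inverts the torus. It preserves $B_{\ge0}$ and $\chi$. So it maps our fibre onto an admissible fibre and preserves $\cW$. Since $a(\iota(b))=a(b)^{-1}$, the function $a(b)^{-\omega_i}$ is also tame. Hence the $\eps_i(b)$ are tame, and so are the coordinates $c_k\le|N(b)|$.

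Put $e_k=\langle\sigma_{i_{k+1}}\cdots\sigma_{i_\ell}\rho,\alpha_{i_k}^\vee\rangle\ge1$. Then $e_l+\sum_{k>l}e_k\langle\alpha_{i_k},\alpha_{i_l}^\vee\rangle=1$, so \eqref{monomial} gives $\prod_kc_k^{e_k}=t^\rho a(b)^{-\rho}$. Hence the $1/c_k$ are tame. Finally, the $p_k^{\pm1}$ are Laurent monomials in the $c_k$.
\end{proof}

For the cancellation lemma we need three known results. Fix a $W$-invariant inner product on $\fa$. For $s\in\cC$, let $Y^{(s)}$ be a Brownian motion in $\fa$ with drift $s$, and put $\mathcal E_i^{(s)}=\int_0^\infty e^{-\alpha_i(Y^{(s)}_\tau)}d\tau$. For $q\in\R_{>0}^r$, let $\mathcal H=-\frac12\Delta+\sum_iq_ie^{-\alpha_i(x)}$ be the Toda Hamiltonian.
\begin{enumerate}
\item[(W1)] (\cite{ChB}) Under $\pi_{s,\chi}$, the vector $(\eps_i)_{i\in I}$ has the law of $(\frac12\chi_i\|\alpha_i\|^2\mathcal E_i^{(s)})_{i\in I}$.
\item[(W2)] (\cite{BO,ChW}) The class-one Whittaker functions $\psi_s$, $s\in\fa^*_{\mathbb C}$, are smooth and satisfy $\mathcal H\psi_s=-\frac12\langle s,s\rangle\psi_s$. For each $x$, the function $s\mapsto\psi_s(x)$ is entire and is the Laplace transform of a positive $W$-invariant measure on $\fa$. For $s\in\cC$, the function $\psi_s(x)$ is a positive multiple of
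$$e^{\langle s,x\rangle}\,\E\exp\Big(-\sum_iq_ie^{-\alpha_i(x)}\mathcal E_i^{(s)}\Big).$$
\item[(W3)] (\cite{Wallach}) The map $f\mapsto\hat f(\tau)=\int f\,\overline{\psi_{\ii\tau}}\,dx$, defined on $\mathcal C_c^\infty(\fa)$, extends to an isometry from $L^2(\fa)$ into $L^2(\fa^*,\varpi(\tau)d\tau)$. The density $\varpi$ grows at most exponentially.
\end{enumerate}
The references treat particular values of $\chi$ and $q$. Conjugation by $A$ and translation in $x$ give the others, and the centre contributes an ordinary Fourier transform.

\begin{lemma}\label{cancel}
Let $\lambda\in\cC$ and $\Xi=\Xi_{\lambda,\chi}$. If $D$ is a finite signed measure on $B_{\ge0}$ and $D*\Xi=0$, then $D=0$.
\end{lemma}

\begin{proof}
The law $\Xi$ depends only on the numbers $\lambda_i$, so we may take $\lambda$ in the span of the roots. Fix an integer $k\ge1$.

\emph{Step 1.} For $\operatorname{Re}s\in\cC$ and $x\in\fa$, put
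$$\Psi_s(x)=e^{\langle s,x\rangle}\int\exp\Big(-k\sum_ie^{-\alpha_i(x)}\eps_i(b)\Big)\,a(b)^{s-\lambda}\,\Xi(db).$$
We claim that a finite signed measure $M$ on $\fa$ is zero if
\begin{equation}\label{orth}
\int e^{-\langle\lambda,x\rangle}\,\Psi_{\lambda+\ii\tau}(x)\,M(dx)=0\qquad\text{for all }\tau\in\fa^*.
\end{equation}

Take $q_i=\frac k2\chi_i\|\alpha_i\|^2$. For real $s\in\cC$, the measure $a^{s-\lambda}\Xi$ is a multiple of $\Xi_{s,\chi}$. By (W1) and (W2), $\Psi_s$ is a multiple of $\psi_s$. By analytic continuation, $\Psi_s(x)\psi_s(0)=\Psi_s(0)\psi_s(x)$ whenever $\operatorname{Re}s\in\cC$. Put
$$\mathcal G(s)=\int e^{-\langle\lambda,x\rangle}\,\psi_s(x)\,M(dx).$$
The segment $[0,\lambda]$ lies in the convex hull of $W\lambda$. If $\operatorname{Re}s$ is on this segment, (W2) and convexity give
\begin{equation}\label{bound}
|\psi_s(x)|\le\psi_{\operatorname{Re}s}(x)\le\psi_\lambda(x)\le Ce^{\langle\lambda,x\rangle}.
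\end{equation}
So $\mathcal G$ is well defined and continuous there. The real-analytic function $\tau\mapsto\Psi_{\lambda+\ii\tau}(0)$ is nonzero on a dense set. By \eqref{orth}, $\mathcal G$ vanishes on $\lambda+\ii\fa^*$.

For fixed $\tau$, the function $h\mapsto\mathcal G(h\lambda+\ii\tau)$ is continuous on the strip $0\le\operatorname{Re}h\le1$, holomorphic inside, and zero on one boundary line. Hence it is zero, and $\mathcal G(\ii\tau)=0$.

Let $f\in\mathcal C_c^\infty(\fa)$ and $0<\delta\le1$. The operator $\mathcal H$ is essentially self-adjoint on $\mathcal C_c^\infty(\fa)$, so (W2) and (W3) give
$$e^{-\delta\mathcal H}f(x)=\int e^{-\delta\|\tau\|^2/2}\,\hat f(\tau)\,\psi_{\ii\tau}(x)\,\varpi(\tau)\,d\tau.$$
By \eqref{bound}, $\hat f$ is bounded and Fubini's theorem applies. We obtain
$$\int e^{-\langle\lambda,x\rangle}\,e^{-\delta\mathcal H}f(x)\,M(dx)=0.$$
By the Feynman--Kac formula, $|e^{-\delta\mathcal H}f(x)|\le Ce^{\langle\lambda,x\rangle}$ uniformly in $\delta$, and $e^{-\delta\mathcal H}f\to f$ pointwise as $\delta\to0$. Hence $M=0$.

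\emph{Step 2.} Grade the polynomials on $N$ by the dilations $y_i(c)\mapsto y_i(hc)$. For every polynomial $P$, the function $P(\zeta)e^{-k|\zeta|}$ tends to $0$ at infinity on $N_{\ge0}$. Let $M_P$ be the image of $P(N(b))e^{-k|N(b)|}D(db)$ under $b\mapsto\log a(b)$. We show that $M_P=0$ by induction on the degree of $P$.

We have $P(\zeta\eta)=P(\zeta)+\sum_lP_l(\zeta)Q_l(\eta)$, where the $P_l$ have smaller degree than $P$. Integrate the bounded function $P(N(\cdot))e^{-k|N(\cdot)|}a(\cdot)^{\ii\tau}$ against $D*\Xi$. Recall that $N(bb')=N(b)\eta$, with $\eta=a(b)N(b')a(b)^{-1}$. So the term of index $l$ is the integral of a bounded function against $M_{P_l}$, and it vanishes by induction. The remaining term is the left-hand side of \eqref{orth} for $M_P$. By Step 1, $M_P=0$.

By the Stone--Weierstrass theorem, the functions $P(\zeta)e^{-k|\zeta|}$ with $k\ge1$ span a dense subspace of $\mathcal C_0(N_{\ge0})$. Hence $D=0$.
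\end{proof}

\end{document}
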